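# Stronger Constraints on the Electron–Nucleon Couplings of New Pseudoscalars from Rare Meson Decays and Deuterium Hyperfine Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A new pseudoscalar of mass $m$ that couples to electrons and nucleons shifts atomic hyperfine splittings. Quint *et al.* used this effect to limit the coupling products $g_eg_p$ and $g_eg_n$ for $m\gtrsim100$ keV. Such limits weaken at least in proportion to $m$. We show that if the boson couples through the axial currents of the light quarks, as an axion-like particle does, both products are fixed linear combinations of its contributions to $\pi^0,\eta,\eta'\to e^+e^-$. Existing data then give $|g_eg_p|,|g_eg_n|<6.5\times10^{-5}$ for all $m\le100$ MeV, for any flavor structure and any boson decay modes. This beats the strongest limit that the beryllium data could give by a factor of 9 at 10 MeV and 90 at 100 MeV. If only one nucleon species couples and there is no enhanced strange-quark coupling, the limit is $1.0\times10^{-5}$, a gain of 6 at 1 MeV and about 600 at 100 MeV. With no assumption about quarks, deuterium and hydrogen spectroscopy give $|g_eg_n|<1.3\times10^{-4}\,m/\mathrm{MeV}$ between 0.5 and 10 MeV.

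---

Exchange of a light pseudoscalar produces a spin-dependent force between electrons and nuclei [1], and atomic spectroscopy is a standard way to search for it [2–5]. The signal is linear in the product of the electron and nucleon couplings. It does not depend on how the boson decays, so it also probes bosons that would never reach a distant detector.

At large boson mass the obstacle is nuclear structure. Quint *et al.* [6] addressed it with specific differences [7] of hyperfine splittings (HFS) in lithium-like and hydrogen-like ions. From the $^9$Be measurement of Ref. [8] they reported limits on $g_eg_n$ up to a factor of 2 stronger than earlier ones. They also projected a gain of 2–2.5 for $g_eg_p$ from future Cs measurements.

In this Letter we improve on these pseudoscalar limits in two ways. The main one uses the same single-boson exchange at timelike momentum transfer. There the boson mass drops out, and the competing Standard Model (SM) amplitude is suppressed by $\alpha^2m_e$.

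The contribution of a pseudoscalar to $\pi^0,\eta,\eta'\to e^+e^-$ is known, and has been used to limit quark-level couplings and meson mixing [9–12]. We add the inversion of all three amplitudes for the *nucleon* couplings, which leaves no flavor direction open. The coefficients have the form of Goldberger–Treiman relations [13], but no pole dominance is assumed. To our knowledge this limit on the electron–nucleon force has not been derived before.

The second improvement stays within hyperfine spectroscopy. The deuterium HFS has been considered for light axions [3], and the large-mass behavior of the shift was found in Ref. [5]. We combine it with a recent calculation of deuteron structure [14] and show that the proton coupling cancels against hydrogen.

*Theory.* – As in Ref. [6], the low-energy interaction is

$$
\mathcal L=\sum_{k=e,p,n} i g_k\,\phi\,\bar\psi_k\gamma^5\psi_k . \tag{1}
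$$

For an electronic state of zero orbital angular momentum, the shift of the HFS relative to the Fermi splitting $E_F$ is (see the Appendix)

$$
\frac{\Delta E_\phi}{E_F}=-\frac{g_e(g_ps_p+g_ns_n)}{8\pi\alpha\mu}\,f(m),\qquad
f=1-\frac{m^2}{\rho(0)}\int_0^\infty r e^{-mr}\rho(r)\,dr . \tag{2}
$$

Here $\mu$ is the nuclear moment in nuclear magnetons, and $\rho$ is the electron spin density. The quantity $s_N$ is $\langle\sum\sigma_z\rangle$ for protons or neutrons in the stretched nuclear state. With $\gamma=Z\alpha m_e$ and $x=\gamma/m$, hydrogen-like states give

$$
f_{1s}=1-\frac1{(1+2x)^2},\qquad f_{2s}=1-\frac{1+x^2/2}{(1+x)^4}. \tag{3}
$$

For any number of electrons, the cusp condition $\rho'(0)=-2\gamma\rho(0)$ [15] turns the large-$m$ expansion of Eq. (2) into

$$
f=\frac{4\gamma}{m}-\frac{3\rho''(0)}{\rho(0)\,m^2}+\dots \tag{4}
$$

A single splitting therefore loses sensitivity as $1/m$. A specific difference removes everything proportional to $\rho(0)$, including the first term of Eq. (4), and so loses it as $1/m^2$.

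We now use the fact that nucleons are composite. Let $\phi$ couple to QCD through

$$
\mathcal L_q=\partial_\mu\phi\sum_{a=3,8,0}c_aA_a^\mu,\qquad A_a^\mu=\bar q\gamma^\mu\gamma^5\frac{\lambda_a}{2}q,\qquad \lambda_0=\sqrt{2/3}, \tag{5}
$$

where $q=(u,d,s)^T$ and the real coefficients $c_a$ are arbitrary. This is the usual axion-like coupling. Gluon and quark Yukawa couplings reduce to it by a chiral rotation [16], up to a remainder discussed in the Appendix. We work to first order in $g_e$ and in the $c_a$, and take $g_e$ to be pointlike up to 1 GeV. Isospin breaking is treated as a correction.

The nucleon matrix elements at zero momentum transfer are $\langle N|A_a^\mu|N\rangle=\tfrac12 h_a^N\,\bar u\gamma^\mu\gamma^5u$, with

$$
h_3^{p,n}=\pm g_A,\qquad h_8=\frac{\Delta u+\Delta d-2\Delta s}{\sqrt3},\qquad h_0=\sqrt{\tfrac23}\,(\Delta u+\Delta d+\Delta s).
$$

Integrating Eq. (5) by parts and using $\partial_\mu(\bar N\gamma^\mu\gamma^5N)=2m_N\bar Ni\gamma^5N$ gives Eq. (1), with

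$$
g_N=-m_N\sum_a h_a^Nc_a . \tag{6}
$$

For a meson $P=\pi^0,\eta,\eta'$ of mass $M_P$, the decay constants are defined by $\langle0|A_a^\mu|P(p)\rangle=iF_P^ap^\mu$. Equation (5) then produces the mixing term $-M_P^2\big(\sum_aF_P^ac_a\big)\phi P$. Attaching the $\phi$ propagator at $p^2=M_P^2$ and the electron vertex gives a coupling $ik_P\,P\,\bar e\gamma^5e$, where

$$
r_Pk_P=g_e\sum_aF_P^ac_a,\qquad r_P=1-\frac{m^2}{M_P^2}. \tag{7}
$$

The real number $k_P$ adds to the SM amplitude $\kappa_P^{\rm SM}$. Neglecting $m_e^2/M_P^2$,

$$
\Gamma(P\to e^+e^-)=\frac{M_P}{8\pi}\,\big|\kappa_P^{\rm SM}+k_P\big|^2 . \tag{8}
$$

Equation (7) consists of three linear equations for the three unknowns $g_ec_a$. The pion gives $g_ec_3=r_\pi k_\pi/F_\pi$. The other two mesons give

$$
g_ec_8=\frac{F_{\eta'}^0r_\eta k_\eta-F_\eta^0r_{\eta'}k_{\eta'}}{D},\qquad
g_ec_0=\frac{F_\eta^8r_{\eta'}k_{\eta'}-F_{\eta'}^8r_\eta k_\eta}{D},
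$$

with $D=F_\eta^8F_{\eta'}^0-F_\eta^0F_{\eta'}^8\neq0$. Substituting into Eq. (6) yields our central relation,

$$
\boxed{\,g_eg_{p,n}=-\big(\pm G_\pi r_\pi k_\pi+G_\eta r_\eta k_\eta+G_{\eta'}r_{\eta'}k_{\eta'}\big)\,} \tag{9}
$$

where

$$
G_\pi=\frac{m_Ng_A}{F_\pi},\qquad
G_\eta=m_N\frac{h_8F_{\eta'}^0-h_0F_{\eta'}^8}{D},\qquad
G_{\eta'}=m_N\frac{h_0F_\eta^8-h_8F_\eta^0}{D}. \tag{10}
$$

The quark couplings have disappeared, and the $G_P$ are known from experiment and lattice QCD. A boson of this type cannot exert a force between electrons and nucleons without contributing to at least one of the three decays.

*Results.* – Table I lists the $G_P$ and the upper limits $K_P$ on $|k_P|$. Both are derived in the Appendix.

**Table I.** Inputs to Eq. (9). The data and SM values are those compiled in Refs. [9, 10]. Upper limits on branching ratios are at 90% confidence.

| $P$ | Measured $\mathrm{Br}(e^+e^-)$ | SM value | $K_P$ | $G_P$ |
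|---|---|---|---|---|
| $\pi^0$ | $6.85(27)(23)\times10^{-8}$ | $6.25(3)\times10^{-8}$ | $3.6\times10^{-7}$ | $13.0$ |
| $\eta$ | $<7.0\times10^{-7}$ | $5.37(4)\times10^{-9}$ | $7.06\times10^{-6}$ | $3.92(44)$ |
| $\eta'$ | $<5.6\times10^{-9}$ | $1.80(3)\times10^{-10}$ | $6.36\times10^{-6}$ | $2.58(32)$ |

For $m\le100$ MeV we have $0<r_P\le1$. We let all three amplitudes reach their limits together, with the least favorable signs, and raise $G_\eta$ and $G_{\eta'}$ by two standard deviations. Equation (9) is then bounded by

$$
(13.0\times0.36+4.80\times7.06+3.22\times6.36)\times10^{-6}=5.9\times10^{-5}.
$$

Adding 10% for the corrections estimated in the Appendix gives

$$
|g_eg_p|,\ |g_eg_n|<6.5\times10^{-5}\qquad(m\le100\ \mathrm{MeV}). \tag{11}
$$

This is a worst-case combination of three limits, not a likelihood fit. It holds for all ratios of the $c_a$.

Limits are often quoted for one nucleon coupling at a time. Equation (9) implies $g_e(g_p-g_n)=-2G_\pi r_\pi k_\pi$, so the pion alone suffices if $g_p$ or $g_n$ vanishes. In this case we take the strange-quark coupling to be no larger than those of $u$ and $d$, which keeps isospin breaking small. With the same 10% allowance, the remaining coupling obeys

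$$
|g_eg_N|<1.0\times10^{-5}. \tag{12}
$$

For $m\ll M_\pi$ the pion rate in fact allows only two windows:

$$
|g_eg_N|<1.6\times10^{-6}\qquad\text{or}\qquad 6.9\times10^{-6}<|g_eg_N|<1.0\times10^{-5}. \tag{13}
$$

In the second window, $\phi$ exchange reverses the sign of the real part of the amplitude. Atomic data exclude that window at $m=100$ keV (Table II).

We next derive a limit that uses only Eq. (1). For the deuterium ground state, experiment exceeds pure QED by 45.2 kHz, while the calculated nuclear-structure term is 44.5(1.1) kHz [14]. In that calculation the single-nucleon part is proportional to

$$
s_d\,(\mu_p\tilde r_p+\mu_n\tilde r_n),\qquad s_d=1-\tfrac32P_D=0.932 ,
$$

where $\tilde r_N$ are effective Zemach radii and $P_D$ is the $D$-state probability. The proton radius $\tilde r_p$ is extracted from the hydrogen HFS, whereas $\tilde r_n$ comes from scattering data.

Hydrogen and deuterium have the same $f_{1s}$, and the deuteron has $s_p=s_n=s_d$. By Eq. (2), the $g_p$ term in hydrogen is therefore absorbed into $\tilde r_p$ and carried into the deuterium prediction with exactly the right weight. The residual tests the neutron coupling alone:

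$$
0.7(1.1)\ \mathrm{kHz}=-E_F\,\frac{s_d\,g_eg_n}{8\pi\alpha\mu_d}\,f_{1s}(m). \tag{14}
$$

Unlike a difference between charge states, this isotopic difference keeps the $4\gamma/m$ term.

For atomic data we follow Ref. [6] and allow a shift of $|\text{theory}-\text{experiment}|+1.96\sigma$, here 2.86 kHz. With $E_F=327.0$ MHz and $\mu_d=0.8574$, this gives $|g_eg_n|<1.47\times10^{-6}/f_{1s}\simeq1.0\times10^{-4}\,m/\mathrm{MeV}$. After allowing for deuteron size and recoil (see the Appendix),

$$
|g_eg_n|<1.3\times10^{-4}\,\frac{m}{\mathrm{MeV}}\qquad(0.5\ \mathrm{MeV}\le m\le10\ \mathrm{MeV}). \tag{15}
$$

Table II compares these results with earlier ones. Reference [6] presents its limits graphically, so we recompute the benchmarks from the underlying data. For Be we keep the *whole* lithium-like shift, as though the subtraction removed none of the signal. This is the strongest limit those data could give, so the comparison does not depend on how the many-electron problem is treated.

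**Table II.** Upper limits on $|g_eg_N|$. The first three rows use Eq. (2) with a point nucleus and $s_N=1$. The entry marked \* is the first window of Eq. (13).

| Source | $N$ | 0.1 MeV | 0.3 MeV | 1 MeV | 10 MeV | 100 MeV |
|---|---|---|---|---|---|---|
| $^3$He$^+$, $D_{21}$ | $n$ | $3.7\times10^{-6}$ | $2.4\times10^{-5}$ | $2.4\times10^{-4}$ | $2\times10^{-2}$ | – |
| $^9$Be, no cancellation | $n$ | $8.7\times10^{-6}$ | $2.1\times10^{-5}$ | $6.2\times10^{-5}$ | $6.0\times10^{-4}$ | $6.0\times10^{-3}$ |
| H $1s$, 1 ppm allowed | $p$ | $3.8\times10^{-6}$ | $1.1\times10^{-5}$ | $3.5\times10^{-5}$ | $3.4\times10^{-4}$ | $3.4\times10^{-3}$ |
| **Mesons, any flavor** | $p,n$ | $6.5\times10^{-5}$ | $6.5\times10^{-5}$ | $6.5\times10^{-5}$ | $6.5\times10^{-5}$ | $6.5\times10^{-5}$ |
| **Pion, one species** | $p$ or $n$ | $1.6\times10^{-6}$ \* | $1.0\times10^{-5}$ | $1.0\times10^{-5}$ | $1.0\times10^{-5}$ | $1.0\times10^{-5}$ |
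| **Deuterium** | $n$ | $1.1\times10^{-5}$ | $3.1\times10^{-5}$ | $1.0\times10^{-4}$ | $1.3\times10^{-3}$ | – |

Equation (11) is stronger than the Be benchmark above 1.1 MeV, by a factor of 9 at 10 MeV and 90 at 100 MeV. The one-species neutron limit improves on both earlier rows at every tabulated mass, by factors of about 2, 2, 6, 60 and 600.

For the proton, a Cs experiment that gained a factor of 2.5 over the hydrogen row would reach $1.4\times10^{-5}\,m/\mathrm{MeV}$. Equation (11) already exceeds that reach above 5 MeV, and Eq. (12) does so above 0.8 MeV.

The deuterium limit does not beat the Be benchmark. However, Eq. (4) shows that the real Be difference is far less sensitive than that benchmark (see the Appendix). The relevant comparison is with helium. Deuterium is stronger above 0.4 MeV, by a factor of 2.4 at 1 MeV and about an order of magnitude at 10 MeV.

All of these limits concern virtual exchange and apply to the product of couplings. Within a specified model, searches for real bosons or separate limits on $g_e$ and $g_N$ can be stronger [12]. Vector bosons are not treated here.

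*Conclusion.* – For a pseudoscalar coupled to quark axial currents, three rare meson decays determine both electron–nucleon coupling products. The resulting limits do not weaken with mass up to 100 MeV. They improve on hyperfine spectroscopy by up to two orders of magnitude for general flavor structure, and by nearly three for a single nucleon species. Better searches for $\eta,\eta'\to e^+e^-$ would tighten Eq. (11) directly. If nothing is assumed beyond the nucleon-level Lagrangian, the deuterium–hydrogen comparison gives a new limit on $g_eg_n$ in the MeV range.

## Appendix

*The hyperfine shift.* – With $Y=e^{-mr}/4\pi r$, Eq. (1) gives the potential [1]

$$
V=\frac{g_eg_N}{4m_em_N}(\boldsymbol\sigma_e\cdot\nabla)(\boldsymbol\sigma_N\cdot\nabla)Y .
$$

Its rank-two part has zero expectation value in any $L=0$ state. Since $\nabla^2Y=m^2Y-\delta^3(\mathbf r)$, what remains is

$$
V=-\frac{g_eg_N}{12m_em_N}\,\boldsymbol\sigma_e\cdot\boldsymbol\sigma_N\,\big[\delta^3(\mathbf r)-m^2Y\big].
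$$

We project $\sum\boldsymbol\sigma_N\to s_N\mathbf I/I$ and divide by the Fermi interaction $(2\pi\alpha/3m_em_N)(\mu/I)\,\boldsymbol\sigma_e\cdot\mathbf I\,\delta^3(\mathbf r)$. This gives Eq. (2). Inserting $\rho\propto e^{-2\gamma r}$ and $\rho\propto(1-\gamma r/2)^2e^{-\gamma r}$ gives Eq. (3).

For light nuclei these formulas remain valid when $m\gg m_e$. For a Dirac $s_{1/2}$ state with radial functions $G$ and $F$, the boson shift is proportional to $\int GF\,e^{-mr}(1+mr)r^{-2}dr$ [6]. The magnetic splitting is proportional to the same integral at $m=0$. In the ground state $GF\propto r^{\nu+1}e^{-2\gamma r}$ with $\nu=2\sqrt{1-(Z\alpha)^2}-1$, so

$$
f_{1s}^{\rm Dirac}=\Big(\frac{2\gamma}{m+2\gamma}\Big)^{\nu}\Big(1+\frac{\nu m}{m+2\gamma}\Big).
$$

At $\nu=1$ this is Eq. (3). The relative correction is of order $(Z\alpha)^2\ln(m/\gamma)$.

*The hadronic coefficients.* – We use $m_N=938.9$ MeV, $g_A=1.275$ and $F_\pi=92.3$ MeV, which give $G_\pi=13.0$.

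The lattice decay constants of Ref. [17] are parametrized as

$$
F_\eta^8=F^8\cos\theta_8,\quad F_{\eta'}^8=F^8\sin\theta_8,\quad F_\eta^0=-F^0\sin\theta_0,\quad F_{\eta'}^0=F^0\cos\theta_0 ,
$$

with $F^8=115.0(2.8)$ MeV, $F^0=100.1(3.0)$ MeV, $\theta_8=-25.8(2.3)^\circ$ and $\theta_0=-8.1(1.8)^\circ$.

The axial charges of Ref. [18] are $\Delta u=0.847(37)$, $\Delta d=-0.407(24)$ and $\Delta s=-0.035(9)$. They give $h_8=0.294(28)$ and $h_0=0.331(37)$. Both singlet quantities are in the $\overline{\rm MS}$ scheme at 2 GeV, and only their scale-independent ratio enters.

With $m_Nh_8/F^8=2.404$, $m_Nh_0/F^0=3.102$ and $\cos(\theta_8-\theta_0)=0.953$, Eq. (10) becomes

$$
G_\eta=\frac{2.404\cos\theta_0-3.102\sin\theta_8}{0.953}=3.92,\qquad
G_{\eta'}=\frac{2.404\sin\theta_0+3.102\cos\theta_8}{0.953}=2.58 .
$$

We treat the errors of $h_8$ and $h_0$ as fully correlated. The contributions of $(h,F^8,F^0,\theta_8,\theta_0)$ to the error are $(0.39,0.06,0.04,0.17,0.05)$ for $G_\eta$ and $(0.29,0.01,0.09,0.02,0.10)$ for $G_{\eta'}$. Adding them in quadrature gives the errors in Table I.

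*Limits on the decay amplitudes.* – For the pion, Ref. [9] uses a reduced amplitude $\mathcal A$ with SM value $10.11(10)-17.52i$. Comparing its normalization with Eq. (8) gives

$$
|\kappa_\pi|=2\alpha^2m_eF_{\pi\gamma\gamma}|\mathcal A|=1.50\times10^{-8}|\mathcal A|,
$$

where $F_{\pi\gamma\gamma}=0.275\ \mathrm{GeV}^{-1}$. In this normalization, Eq. (7) agrees with Eqs. (22) and (26) of that paper.

The KTeV result [19] in Table I has the 95% interval $(6.15\text{–}7.55)\times10^{-8}$. Boson exchange leaves $\mathrm{Im}\,\mathcal A$ unchanged, so $9.8<|\mathrm{Re}\,\mathcal A|<13.7$. Allowing 0.2 for the SM error, the new contribution obeys

$$
|\Delta\mathcal A|<3.8\qquad\text{or}\qquad19.7<|\Delta\mathcal A|<24.0 .
$$

Hence $K_\pi=3.6\times10^{-7}$. Multiplying the two ranges by $2G_\pi\times1.50\times10^{-8}$ and widening them by 10% gives Eqs. (12) and (13). We do not use the preliminary NA62 value $6.22(39)\times10^{-8}$ quoted in Ref. [10], which lies closer to the SM.

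For $\eta$ and $\eta'$, Eq. (8) and the triangle inequality give

$$
|k_P|\le\sqrt{8\pi\Gamma_P/M_P}\,\Big(\sqrt{\mathrm{Br}_{\max}}+\sqrt{\mathrm{Br}_{\rm SM}}\Big).
$$

- For the $\eta$ [20], $M=547.9$ MeV and $\Gamma=1.31$ keV, so $K_\eta=(6.49+0.57)\times10^{-6}$.
- For the $\eta'$ [21], $M=957.8$ MeV and $\Gamma=198$ keV, the width used in setting the experimental limit. Then $K_{\eta'}=(5.39+0.97)\times10^{-6}$.

*Corrections to the meson relation.* – The following are power-counting estimates. They motivate the 10% allowance.

(i) The leading isospin-breaking effect replaces $k_\pi$ in Eq. (9) by $k_\pi-\epsilon k_\eta-\epsilon'k_{\eta'}$, with mixing angles $\epsilon\simeq0.017$ and $\epsilon'\simeq0.004$ [22]. This adds at most $1.9\times10^{-6}$ to Eq. (11), or 3%. For one nucleon species and no strange coupling, Eqs. (6) and (7) give $|k_\eta/k_\pi|\simeq2.2$ and $|k_{\eta'}/k_\pi|\simeq1.6$. The effect on Eq. (12) is then about 4%.

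(ii) QED corrections to the $\phi$ amplitude have relative size $(3\alpha/4\pi)\ln(M_P^2/m_e^2)\lesssim3\%$.

(iii) A gluon coupling $c_G\phi\,(\alpha_s/8\pi)G\tilde G$ can be removed by a chiral rotation with angles proportional to $1/m_q$. The rotation shifts the $c_a$, which are arbitrary anyway. It leaves a term of magnitude $m_*c_G\,\phi\sum_q\bar qi\gamma^5q$, where $m_*=(\sum_q1/m_q)^{-1}$.

At leading chiral order this term adds about $0.22\sqrt6\,(M_\pi^2/M_P^2)F_P^0c_G$ to the sum in Eq. (7). That is $0.5\ \mathrm{MeV}\times c_G$ for the $\eta$ and $1\ \mathrm{MeV}\times c_G$ for the $\eta'$, compared with roughly $100\ \mathrm{MeV}\times c_a$. Its effect on $g_N$ carries the same factor $m_*$. The remainder is therefore of order $1\%\times|c_G|/\max|c_a|$.

Quark Yukawa couplings reduce in the same way. The exception arises when all the $c_a$ nearly cancel relative to $c_G$, as for a flavor-blind Yukawa coupling. Equation (11) does not cover that case, but Eq. (15) does.

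*The atomic benchmarks.* – For $^3$He$^+$, the values of $D_{21}=8E_{2s}-E_{1s}$ tabulated in Ref. [6] differ by 106 Hz, with $\sigma=161$ Hz. The allowed shift is 422 Hz out of 8.666 GHz. With $|\mu|=2.128$ and $\gamma=7.457$ keV,

$$
|g_eg_n|<\frac{1.90\times10^{-8}}{f_{2s}-f_{1s}},\qquad f_{2s}-f_{1s}=\tfrac32x^2-10x^3+\dots
$$

Relativistic terms matter near 10 MeV, so that entry of Table II is only approximate.

For $^9$Be, Ref. [8] gives $-274.639$ kHz from experiment and $-271.4(3.6)$ kHz from theory. The allowed shift is 10.3 kHz out of 625.0 MHz. With $|\mu|=1.177$ and $\gamma=14.92$ keV,

$$
|g_eg_n|<\frac{3.56\times10^{-6}}{|f_{\rm Li}-f_{1s}|}.
$$

Both $f$'s are positive and agree at leading order. The benchmark replaces their difference by $f_{1s}$.

For hydrogen we allow a shift of 1 ppm, which is of the order of the uncertainty in independent predictions of proton structure [23]. This gives $|g_eg_p|<5.1\times10^{-7}/f_{1s}$.

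The $^3$He$^+$ ground state gives about $2.6\times10^{-3}\,m/\mathrm{MeV}$ if its whole nuclear term of about 200 ppm is taken as the uncertainty. Comparing its effective and elastic Zemach radii [24] would give a number close to Eq. (15), but only by assuming that the nuclear polarizability vanishes. In deuterium the polarizability term is more than twice the elastic one [14].

*Cancellation in beryllium.* – To leading order in $Z\alpha$, the weight in the specific difference is the ratio of the contact spin densities. The signal is therefore proportional to $f_{\rm Li}-f_{1s}$. By Eq. (2) this vanishes as $m\to0$, with electron correlation fully included. By Eq. (4), at large mass

$$
f_{\rm Li}-f_{1s}\simeq C\,\frac{\gamma^2}{m^2},\qquad C=12-\frac{3\rho''_{\rm Li}(0)}{\gamma^2\rho_{\rm Li}(0)} .
$$

An unscreened $2s$ electron has $C=3/2$, whereas matching the helium limit would require $|C|\simeq70$. Relativistic effects can leave a fraction of order $(Z\alpha)^2\sim10^{-3}$ of the uncancelled signal.

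This differs from the finding in Ref. [6] that the low-mass suppression is absent for Be. The surviving fraction is smaller than the 1% accuracy quoted there for the lithium-like calculation. Equations (11)–(15) do not depend on this point.

*Deuteron size and recoil.* – Near the nucleus the electron cusp follows the proton [25], so $\rho\simeq\rho(0)(1-2\gamma|\mathbf r-\mathbf r_p|)$. For a neutron at distance $R$ from the proton and $m\gg\gamma$, integration by parts gives

$$
f=4\gamma\int\frac{Y(\mathbf r-\mathbf r_n)}{|\mathbf r-\mathbf r_p|}\,d^3r=\frac{4\gamma}{m}\,\frac{1-e^{-mR}}{mR}\ \ge\ \frac{4\gamma}{m}\Big(1-\frac{mR}{2}\Big).
$$

The rms separation is 3.9 fm, so this approximation gives a reduction of at most 10% at 10 MeV.

We estimate recoil terms as $(m/m_N)\ln(m_N/m)\approx5\%$. Structure effects can also spoil the cancellation of $g_p$ at the 10–15% level. Given the hydrogen limit, that changes Eq. (15) by at most 5%. The coefficient 1.3 covers these three effects.

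The error in Eq. (14) is dominated by the single-neutron term, which Ref. [14] notes may be underestimated. Doubling the total error would weaken Eq. (15) by a factor of 1.8.
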